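\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{df}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\scan}{\mathscr{S}}
\newcommand{\map}{\mathrm{Map}}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Stability for configurations by summing poles]{Homological stability for configuration spaces on closed manifolds by summing poles}
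\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55R80, 55R25, 55Q15}
\keywords{Homological stability, configuration spaces, closed manifolds, scanning map, replication map.}

\begin{document}

\begin{abstract}
Cantero and Palmer gave conditions under which the configuration spaces of $k$ and of $j$ points in a closed manifold have the same localised homology in a range. We give a short proof of their theorem. It rests on one explicit formula for a fibrewise self-map of the compactified tangent bundle, whose finitely many singularities are counted by the Poincar\'e--Hopf theorem and cancel. No bundle has to be localised, and their hypothesis at the prime $2$ is not needed. We also give a short proof of their theorem on the replication map.
\end{abstract}

\maketitle

\section{Introduction}

Fix a connected smooth manifold $M$ of dimension $n\geq 1$ with empty boundary, and let $C_k(M)$ be the space of its $k$-element subsets. When $M$ is closed we write $\chi$ for its Euler characteristic. In that case there is in general no map that adds a point to a configuration, and the homology of $C_k(M)$ can depend on $k$ even in low degrees: for example $H_1(C_k(S^2);\bZ)\cong\bZ/(2k-2)$ for $k\geq2$ \cite{FV}.

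One can still compare different values of $k$ by passing to spaces of sections. Let $\dot TM$ be the $S^n$-bundle obtained by adding a point $\infty$ to each tangent space. Let $\Gamma_k$ be the space of its sections that equal $\infty$ outside a compact set and have degree $k$ (see \S\ref{ss:degree}). Give $M$ a Riemannian metric with injectivity radius at least $\delta>0$. Then $C_k(M)$ is homotopy equivalent to the space $C_k^\delta(M)$ of pairs $(\q,\epsilon)$ in which $0<\epsilon<\delta$ and the points of $\q\in C_k(M)$ are at least $2\epsilon$ apart. If each tangent space is identified radially with its open unit disc, the \emph{scanning map} $\scan\colon C_k^\delta(M)\to\Gamma_k$ is given by
\[
\scan(\q,\epsilon)(x)=\begin{cases}-\exp_x^{-1}(q)/\epsilon&\text{if $d(x,q)<\epsilon$ for some $q\in\q$,}\\ \infty&\text{otherwise.}\end{cases}
\]
The sign gives each zero the index $+1$. Omitting it changes $\scan$ only by a homeomorphism of section spaces.

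\begin{df}
Fix a subring $R\subseteq\bQ$. A homological degree $i$ is in the \emph{stable range} for $k$ if $\scan\colon C_k^\delta(M)\to\Gamma_k$ is an isomorphism on $H_*(-;R)$ for all $*\leq i$. When two configuration spaces are compared, the stable range is the intersection of their two ranges.
\end{df}

\begin{theorem*}[{\cite[Theorems 1.1, 1.2 and p.~103]{McDuff}, \cite[Proposition A.1]{Segal79}}]
The stable range for $k$ contains all degrees $i\leq k/2$. If $M$ is not closed, $\scan$ is injective on homology in every degree.
\end{theorem*}

\para{Stability with localised coefficients.}
Call a map an \emph{$R$-equivalence} if it is an isomorphism on $H_*(-;R)$ in all degrees. If $\Gamma_k$ and $\Gamma_j$ are joined by $R$-equivalences, then the zigzag
\begin{equation}\label{eq:zigzag}
C_k(M)\simeq C_k^\delta(M)\lra\Gamma_k\lra\cdots\longleftarrow\Gamma_j\longleftarrow C_j^\delta(M)\simeq C_j(M)
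\end{equation}
identifies the homology of its two ends in the stable range, as well as their cohomology rings in that range. This strategy is due to Bendersky and Miller \cite{BM}, who carried it out for general $M$ rationally and at primes $p\geq\frac{n+3}{2}$. Cantero and Palmer \cite[Theorem A]{CP} then proved the following theorem, assuming in part (d) that $2\notin\ell$ if $\chi$ is odd. For a set of primes $\ell$, we write $\bZ_{(\ell)}$ for the ring of fractions whose denominators have no prime factor in $\ell$.

\begin{atheorem}\label{thm:a}
Let $M$ be closed. In each of the following cases $\Gamma_k$ and $\Gamma_j$ are joined by $R$-equivalences, so that \eqref{eq:zigzag} induces isomorphisms
\[H_*(C_k(M);R)\cong H_*(C_j(M);R)\]
in the stable range:
\begin{enumerate}
\item[\textup{(a)}] $n=3$ or $7$, $j=k+1$ and $R=\bZ$;
\item[\textup{(b)}] $n$ is odd, $j=k+2$ and $R=\bZ$;
\item[\textup{(c)}] $n$ is odd, $j=k+1$ and $R=\bZ[\frac12]$;
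\item[\textup{(d)}] $n$ is even, $R=\bZ_{(\ell)}$ for any set of primes $\ell$, and $2j-\chi=u(2k-\chi)$ for a unit $u$ of $R$.
\end{enumerate}
\end{atheorem}

For non-empty $\ell$, the condition in (d) says that $2k-\chi$ and $2j-\chi$ have the same $p$-adic valuation for every $p\in\ell$. For $R=\bQ$ it says that both or neither vanish, as in \cite{BM} and \cite[\S5.7]{CP}. The case $j=\chi-k$, $R=\bZ$ is included.

Removing the restriction at $2$ has the following consequence, which to our knowledge is new: \emph{if $\chi$ is odd, then $H_*(C_k(M);\bZ_{(2)})$ is independent of $k$ in the stable range.} This applies for instance to $\mathbb{RP}^{2d}$ and $\mathbb{CP}^{2d}$.

\para{Summing poles.}
The proof in \cite{CP} localises $\dot TM$ fibrewise and builds self-maps from sections of a localised bundle of $2$-frames. The existence of these sections and their effect on degrees are determined using the intersection form of $\dot TM$, the Euler class of a localised sphere bundle and the orientation cover of $M$. Part (a) has a separate proof, through Whitehead's description of the boundary map of an evaluation fibration.

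We replace these steps by a formula. Write $w^*=w/|w|^2$, choose vector fields $v_1,\dots,v_r$ and a section $a\in\Gamma_m$, and define a self-map of $\dot TM$ by
\[
f(x,w)^*=a(x)^*+\sum_{i=1}^r\bigl(w-v_i(x)\bigr)^*.
\]
This makes sense except where two of the poles collide. For generic choices there are finitely many collisions, and their number, counted with signs, is $rm+\binom r2\chi$. When they cancel we obtain a $\bZ[\frac1r]$-equivalence $\Gamma_k\to\Gamma_{rk+m}$. The count takes place in a single chart, so orientability plays no role. All four parts of Theorem \ref{thm:a} follow by choosing $r$ and $m$, using also the symmetry $w\mapsto w^*$ in part (d).

\para{Replication maps.}
Given a vector field $v$ of norm $1$ on $M$, Cantero and Palmer define the \emph{replication map} $\rho_r\colon C_k^\delta(M)\to C_{rk}^\delta(M)$ by
\[
\rho_r(\q,\epsilon)=\Bigl(\bigl\{\exp_q\bigl(\tfrac{i\epsilon}{r}v(q)\bigr)\bigm| q\in\q,\ 0\leq i<r\bigr\},\ \tfrac{\epsilon}{2r}\Bigr).
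\]
In \S\ref{s:replication} we reprove their Theorem B by a rescaling argument, which avoids their non-linear scanning map. We do not treat their further results on labelled configurations and on field coefficients.

\begin{atheorem}\label{thm:b}
If $r\geq2$ and no prime in $\ell$ divides $r$, then $\rho_r$ is an isomorphism on $H_*(-;\bZ_{(\ell)})$ in the stable range. If $M$ is not closed, it is injective on $H_*(-;\bZ_{(\ell)})$ in all degrees.
\end{atheorem}

\para{Related work.}
Rational stability for closed manifolds was proved in \cite{Church,RW}. Kupers and Miller \cite{KM} proved periodicity with finite coefficients, and in odd dimensions they obtained abstract isomorphisms $H_*(C_k(M);\bZ)\cong H_*(C_{k+1}(M);\bZ)$ in a range. They also gave a different zigzag of maps for the coefficients in (c). Their results do not include (d), nor the integral zigzags of (a) and (b).

Several of our ingredients have earlier sources. The sum of poles is a variant of Segal's electric field \cite{Segal73}. The class attached to a collision is, up to sign, the Whitehead square; the link between double points and such unstable classes is classical (see \cite{CR}). The Whitehead square is the obstruction used for spheres in \cite[\S2.4]{CP}, and that argument contains the odd-dimensional case $r=1$ of our Proposition \ref{prop:main}. Homological counterparts of the terms $\binom r2\chi$ and $rm$ occur separately in \cite[\S5.3]{CP} and in \cite{RW,KM}. What we add is to cancel one term against the other at the level of spaces. Finally, Lemma \ref{lem:equivalence} is known, its homological part being a consequence of M{\o}ller's localisation theorem \cite{Moller}. We prove it directly by the usual induction over cells.

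\para{Conventions.}
From now on $n\geq2$, since dimension $1$ is elementary. The spaces $C_k(\bR)$ are contractible. For $M=S^1$ the $\Gamma_k$ are the components of the topological group $\map(S^1,S^1)$, and for $k\geq1$ the product of the points is a homotopy equivalence $C_k(S^1)\to S^1$ under which $\rho_r$ has degree $r$.

\section{Homological stability via sums of poles}\label{s:poles}

\subsection{Degrees of sections and fibrewise maps}\label{ss:degree}
The \emph{degree} of a compactly supported section of $\dot TM$ is its intersection number with the zero section, that is, the pullback of the Thom class to $H^n_c(M;\mathcal O)\cong\bZ$, where $\mathcal O$ is the orientation sheaf. It is a homotopy invariant, and it is the sum of the indices of the zeros when these are isolated. The section $\infty$ has degree $0$, and on a closed manifold every vector field has degree $\chi$ by the Poincar\'e--Hopf theorem. If $s$ and $s'$ agree outside an open $n$-cell, then in a trivialisation over the cell they glue to a map $d(s,s')\colon D^n\cup_\partial D^n\to S^n$, and
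\begin{equation}\label{eq:difference}
\deg s-\deg s'=\deg d(s,s').
\end{equation}

A \emph{fibrewise map of degree $r$} is a map $\dot TM\to\dot TM$ over $M$ that has degree $r$ on one fibre, and hence on all. We use the following standard fact \cite[Chapter II]{HMR}: for $R\subseteq\bQ$, a map of connected simple spaces is an $R$-equivalence if and only if it is an isomorphism on $\pi_*\otimes R$. Simply connected spaces and components of loop spaces are simple.

\begin{lemma}\label{lem:equivalence}
Let $f$ be a fibrewise map of degree $r\neq0$. If $M$ is not closed, assume that $f\circ\infty=\infty$. Put $m=\deg(f\circ\infty)$. Then composition with $f$ is an $R$-equivalence $\Gamma_k\to\Gamma_{rk+m}$ for every subring $R\subseteq\bQ$ containing $\frac1r$.
\end{lemma}

\begin{proof}
For non-compact $M$ the space $\Gamma_k$ is the colimit over an exhaustion by compact connected submanifolds. So we may assume that $M$ is compact, possibly with boundary, and that all sections equal $\infty$ on $\partial M$. Choose a CW structure on $(M,\partial M)$ with just one $n$-cell, for instance by merging the top simplices of a triangulation along a maximal tree of the dual graph. We build $M$ from $\partial M$ one cell at a time, the $n$-cell last. Write $\Gamma(K)$ for the space of sections over a subcomplex $K\supseteq\partial M$. If $K'=K\cup e^i$, a trivialisation over the new cell gives a pullback square
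\[
\begin{CD}
\Gamma(K')@>>>\map(D^i,S^n)\\
@VVV @VVV\\
\Gamma(K)@>>>\map(\partial D^i,S^n)
\end{CD}
\]
in which the vertical maps are fibrations with fibre equivalent to $\Omega^iS^n$.

For $i<n$ the fibre is connected, so inductively $\Gamma(K')$ is connected. For $i=n$ we replace $\Gamma(K')$ by $\Gamma_k$. By \eqref{eq:difference} this replaces the fibre by one of its components, so $\Gamma_k$ is connected too. It contains a section $s$ that equals $\infty$ outside the $n$-cell. Over any cell, $f$ is a family of self-maps of $S^n$ parametrised by a disc, so it is homotopic to a constant family $f_0$ of degree $r$. Hence $d(f\circ s,f\circ\infty)\simeq f_0\circ d(s,\infty)$, and \eqref{eq:difference} gives $\deg(f\circ s)=rk+m$. Thus $f$ sends $\Gamma_k$ to $\Gamma_{rk+m}$.

At every stage the left-hand fibration now has connected fibre, so any loop in $\Gamma(K)$ lifts to a loop in the total space. Its image in $\map(\partial D^i,S^n)$ therefore lifts to a loop in the simply connected space $\map(D^i,S^n)\simeq S^n$, and is null-homotopic. So $\pi_1\Gamma(K)$ acts trivially on the homology of the fibre.

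Since $\map(\partial D^i,S^n)$ is connected, the map that $f$ induces on fibres is equivalent to $\Omega^if_0$, restricted to a component if $i=n$. The map $f_0$ is an $R$-equivalence, hence an isomorphism on $\pi_*\otimes R$. The map on fibres is therefore an isomorphism on $\pi_*\otimes R$, hence an $R$-equivalence. By induction $f$ induces an $R$-equivalence on the base $\Gamma(K)$, and by the Serre spectral sequence it induces one on total spaces.
\end{proof}

\subsection{Fibrewise maps from sums of poles}
For a Euclidean space $V$, the inversion $w^*=w/|w|^2$ is an involution of $V\cup\{\infty\}$ that exchanges $0$ and $\infty$. Define
\[
w_0\boxplus\dots\boxplus w_r=(w_0^*+\dots+w_r^*)^*
\]
whenever at most one $w_i$ is zero. This operation is continuous and symmetric, it commutes with linear isometries, and $\infty$ is neutral for it. The sum vanishes exactly when one of its terms does. In a sum of maps, \emph{a term that is nowhere zero may be dropped}: multiplying its inverse by $t\in[0,1]$ gives a homotopy, through maps with the same zeros, to the sum of the other terms.

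\begin{df}
Let $\omega\in\pi_{2n-1}(S^n)$ be the class of $\boxplus\colon(\bR^n\times\bR^n)\setminus\{0\}\to\bR^n\cup\{\infty\}$.
\end{df}

Basepoints can be ignored here because $S^n$ is simply connected.

\begin{lemma}\label{lem:omega}
If $n$ is odd then $2\omega=0$. If $n=3$ or $7$ then $\omega=0$.
\end{lemma}

\begin{proof}
Exchanging the two factors of $\bR^n\times\bR^n$ preserves $\boxplus$ and has determinant $(-1)^n$, so $\omega=(-1)^n\omega$. If $n=3$ or $7$, the unit quaternions or octonions give a multiplication on $S^n$ with unit $\infty$. It agrees with $\boxplus$ on $(S^n\times\{\infty\})\cup(\{\infty\}\times S^n)$, which is a deformation retract of $(S^n\times S^n)\setminus\{(0,0)\}$. Hence $\boxplus$ is homotopic to a map that extends over $(0,0)$.
\end{proof}

\begin{proposition}\label{prop:main}
Let $M$ be closed, and let $r\geq1$ and $m$ be integers such that
\begin{equation}\label{eq:condition}
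\bigl(rm+\tbinom r2\chi\bigr)\,\omega=0.
\end{equation}
Then there is a fibrewise map $f$ of degree $r$ with $\deg(f\circ\infty)=m$.
\end{proposition}

\begin{proof}
\emph{The formula.} By transversality there are smooth vector fields $v_1,\dots,v_r$ such that each $v_j-v_i$ with $i<j$ has only non-degenerate zeros, and no three of the $v_i$ agree at any point. Choose $a\in\Gamma_m$ with $|m|$ non-degenerate zeros, none of which is a zero of any $v_j-v_i$. (Let $a$ be $\infty$ outside $|m|$ small open discs, and on each disc a diffeomorphism onto $\bR^n$ of the appropriate sign.) For $x\in M$ and $w\in\dot T_xM$ put
\[
g_0(x,w)=a(x),\qquad g_i(x,w)=w-v_i(x)\quad(1\leq i\leq r),\qquad f=g_0\boxplus\dots\boxplus g_r .
\]
Then $f$ is defined outside the finite set $P\subset TM$ where two of the $g_i$ vanish. Three of them never vanish together.

\emph{Removing the singularities.} Since $M$ is connected, the projection of $P$ lies in a chart $U\cong\bR^n$. Trivialise $TM|_U$ by an orthonormal frame that is positively oriented for this chart. Then $f$ restricts to a map $\bR^{2n}\setminus P\to S^n$.

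Let $p\in P$ be a common zero of $g_i$ and $g_j$, with $i<j$. Near $p$ the other terms may be dropped, so on a small sphere around $p$ the map $f$ is homotopic to $\boxplus\circ(g_i,g_j)$. With respect to $(x,w)$, the Jacobian of $(g_i,g_j)$ at $p$ is
\[
\det\begin{pmatrix}Da&0\\-Dv_j&I\end{pmatrix}=\det Da
\qquad\text{or}\qquad
\det\begin{pmatrix}-Dv_i&I\\-Dv_j&I\end{pmatrix}=\det D(v_j-v_i),
\]
according as $i=0$ or $i>0$. So on this sphere $f$ represents $\pm\omega$, the sign being the index of the corresponding zero of $a$ or of $v_j-v_i$. These signs add up to $m$ for each of the $r$ pairs $(0,j)$, and to $\chi$ for each of the other $\binom r2$ pairs.

Take a closed ball $B\subset\bR^{2n}$ with $P$ in its interior. In $\pi_{2n-1}(\bR^{2n}\setminus P)\cong H_{2n-1}(\bR^{2n}\setminus P)$, the class of $\partial B$ is the sum of the classes of the small spheres. Thus $f|_{\partial B}$ represents the left-hand side of \eqref{eq:condition}, and so it extends to a map $B\to S^n$. Replace $f$ on $B$ by this extension. The result is a fibrewise map defined on all of $\dot TM$.

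\emph{The degrees.} The ball $B$ misses the section $\infty$, so $f\circ\infty=a\boxplus\infty\boxplus\dots\boxplus\infty=a$, which has degree $m$. Over a point $x\notin U$, the zeros of $f$ are the $r$ distinct vectors $v_i(x)$. Near $v_i(x)$ all terms except $w-v_i(x)$ may be dropped, so each zero has local degree $+1$. Hence $f$ has degree $r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:a}}
By Proposition \ref{prop:main} and Lemma \ref{lem:equivalence}, every solution $(r,m)$ of \eqref{eq:condition} with $r\geq1$ invertible in $R$ gives an $R$-equivalence
\begin{equation}\label{eq:map}
\Gamma_k\lra\Gamma_{rk+m}.
\end{equation}

Suppose that $n$ is odd. Then $\chi=0$, so by Lemma \ref{lem:omega} the condition \eqref{eq:condition} holds whenever $rm$ is even, and always if $n=3$ or $7$. The choices $(r,m)=(1,1)$, $(1,2)$ and $(2,1-k)$ prove (a), (b) and (c) respectively.

Suppose that $n$ is even, and write $e(k)=2k-\chi$. If $(r-1)\chi$ is even, then $m=-(r-1)\chi/2$ satisfies $rm+\binom r2\chi=0$ and $e(rk+m)=r\,e(k)$. So \eqref{eq:map} multiplies $e$ by $r$. We can also change the sign of $e$. The inversion $w\mapsto w^*$ is a fibrewise involution of degree $-1$ that takes $\infty$ to the zero section, so by Lemma \ref{lem:equivalence} it gives a homeomorphism $\Gamma_k\cong\Gamma_{\chi-k}$, and $e(\chi-k)=-e(k)$.

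Now let $k$ and $j$ be as in (d). If $e(k)=0$ then $j=k$. Otherwise we may use the inversion to assume that $e(k)$ and $e(j)$ are positive. Write $e(j)/e(k)=r/r'$ in lowest terms, with $r,r'\geq1$. This fraction is a unit of $R$, so $r$ and $r'$ are units of $R$. If $\chi$ is odd, then $e(j)$ and $e(k)$ are odd, and so are $r$ and $r'$. In all cases, therefore, $(r-1)\chi$ and $(r'-1)\chi$ are even, and we obtain $R$-equivalences
\[
\Gamma_k\lra\Gamma_h\longleftarrow\Gamma_j,\qquad\text{where }e(h)=r\,e(k)=r'e(j).
\]
This proves (d).\qed

\begin{remark}
The spaces $\Gamma_k$ are nilpotent \cite[Theorem 4.1]{Moller}, so the maps above become homotopy equivalences after localisation. This recovers the equivalences between localised section spaces through which the zigzags of \cite{BM,CP} pass.
\end{remark}

\section{The replication map}\label{s:replication}

\subsection{Scanning and replication}
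In this section $M$ need not be closed, $v$ is a vector field of norm $1$, and tangent spaces are identified with their open unit discs as in the definition of $\scan$. Given vectors $u_0,\dots,u_{r-1}$, at most one of which has norm less than $\frac1{2r}$, put
\[
\langle u_i\rangle_i=\begin{cases}2r\,u_i&\text{if $|u_i|<\frac1{2r}$ for some $i$,}\\ \infty&\text{otherwise.}\end{cases}
\]
This depends continuously on the vectors. The formula $\phi(x,w)=\langle w-\frac ir v(x)\rangle_i$ defines a fibrewise map of degree $r$ that fixes $\infty$. It is what one gets by replicating and then scanning a single point in the flat space $T_xM$.

\begin{proposition}\label{prop:square}
The maps $\scan\circ\rho_r$ and $\phi\circ\scan$ from $C_k^\delta(M)$ to $\Gamma_{rk}$ are homotopic.
\end{proposition}

\begin{proof}
Both maps send $(\q,\epsilon)$ to a section that equals $\infty$ outside the disjoint open balls $B_\epsilon(q)$, $q\in\q$, and whose restriction to $B_\epsilon(q)$ depends only on $(q,\epsilon)$. Parametrise this ball by $x=\exp_q(\epsilon y)$ with $|y|<1$, and let $\tau\colon T_xM\to T_qM$ be parallel transport along the radius. The two restrictions become self-maps of $\dot T_qM$ fixing $\infty$, namely
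\[
\alpha_{q,\epsilon}(y)=\Bigl\langle-\tfrac1\epsilon\,\tau\exp_x^{-1}\exp_q\bigl(\tfrac{i\epsilon}{r}v(q)\bigr)\Bigr\rangle_i,
\qquad
\beta_{q,\epsilon}(y)=\Bigl\langle y-\tfrac ir\,\tau v(x)\Bigr\rangle_i .
\]
In the first formula we omit any point at distance at least $\delta$ from $x$. There is no such point when $\epsilon<\delta/2$.

For small $b,c\in T_qM$, the smooth function $(b,c)\mapsto-\tau\exp^{-1}_{\exp_q b}(\exp_q c)$ sends $(b,0)$ to $b$ and $(0,c)$ to $-c$, so its derivative at the origin is $(b,c)\mapsto b-c$. Hence, as $\epsilon\to0$, the $i$th vector in each formula tends to $y-\frac irv(q)$, uniformly in $y$ and locally uniformly in $q$. The families $\alpha$ and $\beta$ therefore extend continuously to $\epsilon=0$, with $\alpha_{q,0}=\beta_{q,0}=\phi(q,-)$.

Now keep the balls $B_\epsilon(q)$, their coordinates and their trivialisations fixed. On each ball use $\alpha_{q,t\epsilon}$ as $t$ runs from $1$ to $0$, and then $\beta_{q,t\epsilon}$ as $t$ runs from $0$ to $1$. Extending by $\infty$ gives the required homotopy.
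\end{proof}

\subsection{Proof of Theorem \ref{thm:b}}
On homology with $\bZ_{(\ell)}$ coefficients we have $\scan_*\circ(\rho_r)_*=\phi_*\circ\scan_*$ by Proposition \ref{prop:square}, and $\phi_*$ is an isomorphism by Lemma \ref{lem:equivalence}. In the stable range both maps $\scan_*$ are isomorphisms, so $(\rho_r)_*$ is one too. If $M$ is not closed, the right-hand side is injective in all degrees by McDuff's theorem, and hence so is $(\rho_r)_*$.\qed

\end{document}
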